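\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bigO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathsf H}
\newcommand{\eps}{\epsilon_N}

\begin{document}
\title{The birth of a cut in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
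\maketitle

\begin{abstract}
We describe how a new component of the support is born in orthogonal polynomial ensembles on $\R^d$. For $d=1$ these are the unitary random matrix ensembles, and the newborn cut is a finite GUE. For $d\geq2$ we find a new limit, with GUE levels in one distinguished direction and free fermions at positive temperature in the others. For potentials that are convex on the bulk, we obtain the double scaling limit of the correlation kernel in trace norm, with explicit constants. The staircase that counts the new eigenvalues becomes $(\log n)^{d-1}$ times a spline of degree $d-1$. Without any convexity, assuming local regularity of the extremal function, we then follow the transition through all larger scales. The new component is asymptotically the Fermi sea of a harmonic oscillator, and its mass is an explicit multiple of $(t-1)^d/|\log(t-1)|$. The proofs use Gaussian wave packets and $\bar\partial$-estimates in place of Riemann-Hilbert problems.
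\end{abstract}

\section{Introduction}

Let $V$ be a smooth real function on $\R^d$ with $V(x)/\log(1+|x|^2)\to+\infty$ as $|x|\to\infty$, and let $\mathcal P_k$ be the space of polynomials in $d$ variables of total degree at most $k$. We consider $\dim\mathcal P_{n-1}\sim n^d/d!$ random points in $\R^d$ with joint density proportional to
\begin{equation}\label{ensemble}
\Big|\det\big(x_i^\alpha\big)_{i,\ |\alpha|\leq n-1}\Big|^2\ \prod_i e^{-nV(x_i)/t},\qquad t>0.
\end{equation}
They form a determinantal point process with correlation kernel
\[
K_{n,t}(x,x')=e^{-\frac n{2t}(V(x)+V(x'))}\sum_Q Q(x)\overline{Q(x')},
\]
where $Q$ runs through an orthonormal basis of $\mathcal P_{n-1}$ in $L^2(e^{-nV/t})$. For $d=1$, (\ref{ensemble}) is the eigenvalue density of a unitary invariant matrix ensemble. For general $d$ it is the fermionic ensemble of weighted pluripotential theory \cite{Berman}, and ensembles of this kind are used as random quadrature nodes \cite{BH}. As $n\to\infty$, the points distribute according to a Monge-Amp\`ere equilibrium measure \cite{BBW}.

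When $t$ increases, a new component of the support of this measure can appear at a point $x^*$ away from the old support. In dimension one this transition is well understood. After the work of Eynard \cite{Eynard}, it was proved by Claeys \cite{Claeys}, Mo \cite{Mo}, and Bertola and Lee \cite{BL} that for $t-1$ of order $\log n/n$ the eigenvalues near a generic such point form a finite GUE, whose size jumps when a scaling parameter crosses a half integer. Larger populations were studied in \cite{BLM}, the equilibrium measure in \cite{MOR}, and $\beta$-ensembles in \cite{FGSW}. Outposts along closed curves in planar Coulomb gases lead to the Heine distribution \cite{ACC,AC,AJ,Noda}.

All these results concern polynomials in one variable. In several variables there are universality results in the bulk and at the edge, see e.g.\ \cite{KL,Molag}, but we know of none for the birth of a component. The Riemann-Hilbert method is not available there, and (\ref{ensemble}) is not a gas with pair interactions. In this paper we determine what happens for every $d$.

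\subsection{Statement of results}

Let $D\subset\R^d$ be an open ball centered at $x^*$. For $\tau>0$, let $U_\tau$ be the upper semicontinuous regularization of
\begin{equation}\label{defU}
\sup\big\{u\text{ plurisubharmonic on }\C^d:\ u\leq V\text{ on }\R^d\setminus D,\ \ u(x)\leq\tau\log(1+|x|^2)+\bigO(1)\big\},
\end{equation}
and put $U=U_1$. This is the weighted extremal function of the bulk; see \cite{Klimek} and \cite[Appendix B]{ST}. For $d=1$, $V-U$ is the usual effective potential.

\begin{definition}\label{def singular}
We call $x^*$ a \emph{nondegenerate singular exterior point} if, for some $D$,
\begin{itemize}
\item[(a)] $U_\tau(x)$ is smooth near $\{1\}\times\overline D$ in $\R\times\C^d$, and $\gamma:=\partial_\tau U_\tau(x^*)|_{\tau=1}>0$,
\item[(b)] $V-U$ is positive on $\overline D\setminus\{x^*\}$ and vanishes at $x^*$, with positive definite Hessian $A$,
\item[(c)] the Levi matrix $L=(\partial^2U/\partial x_i\partial\bar x_j)(x^*)$ has rank $d-1$.
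\end{itemize}
\end{definition}

The rank in (c) is the largest possible, since $U$ solves the homogeneous complex Monge-Amp\`ere equation near $x^*$. By (b), shrinking $D$ does not change $U_\tau$ for $\tau$ near $1$, so we take $D$ small.

Because $U(\bar x)=U(x)$, the matrix $L$ is real. Choose a real matrix $P=(\nu\ P')$, with first column $\nu$, such that
\[
P^TAP=2I,\qquad P^TLP=\operatorname{diag}(0,\ell_1,\dots,\ell_{d-1}),
\]
and put
\begin{equation}
\omega_i=\sqrt{1+2\ell_i},\qquad q_i=e^{-\beta_i}=\frac{\omega_i-1}{\omega_i+1}\in(0,1).
\end{equation}
Let $h_j$ be the orthonormal Hermite functions, $h_0(u)=\pi^{-1/4}e^{-u^2/2}$. For $v=(v_0,w)\in\R\times\R^{d-1}$, $j\geq0$ and $\alpha\in\mathbb Z_{\geq0}^{d-1}$, we write
\[
\psi_{j\alpha}(v)=h_j(v_0)\psi_\alpha(w),\qquad \psi_\alpha(w)=\prod_{i=1}^{d-1}\omega_i^{1/4}h_{\alpha_i}(\omega_i^{1/2}w_i).
\]
By \cite{BK}, the null directions of the Levi form of $U$ integrate near $x^*$ to complex curves, along which $\partial U/\partial x$ is holomorphic. We parametrize the curve through $x^*$ by $\lambda(a)\in x^*+a\nu+P'\C^{d-1}$. It is real for real $a$. Our local chart is $\mathcal X(v)=\lambda(v_0)+P'w=x^*+Pv+\bigO(|v|^2)$. We let $\widehat K_{n,t}$ be the restriction of $K_{n,t}$ to $D\times D$, carried isometrically to $L^2(\R^d,dv)$ by the substitution $x=\mathcal X(\sqrt{t/n}\,v)$. The number of points in $D$ is $\mathcal N$, and $\|\cdot\|_1$ is the trace norm.

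\medskip

Our first theorem is about potentials obtained by digging a well in a convex one.

\begin{definition}\label{def convex}
Let $V_0$ be smooth on $\R^d$, with Hessian $V_0''$ bounded below by a positive constant. Let $U^0$ be its extremal function, given by (\ref{defU}) with $\tau=1$ and $D=\emptyset$, and let $S=\{x\in\R^d:U^0(x)=V_0(x)\}$. We say that $V$ is \emph{critical with convex bulk} if, for some such $V_0$, we have $V=V_0$ near $S$, $V>U^0$ on $\R^d\setminus(S\cup\{x^*\})$, and $V-U^0$ vanishes at $x^*\notin S$ with positive definite Hessian.
\end{definition}

We will see that $x^*$ then satisfies Definition \ref{def singular}, and that there are unique $a,c\in\R^d$ and $\rho>1$ with $x^*=a+(\rho+\rho^{-1})c$ and
\begin{equation}\label{MRS}
\int_0^{2\pi}\nabla V_0(a+2c\cos\theta)\,d\theta=0,\qquad \frac1{2\pi}\int_0^{2\pi}c\cdot\nabla V_0(a+2c\cos\theta)\cos\theta\,d\theta=1.
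\end{equation}
Moreover $\nu$ is parallel to $c$, $\mathcal X(v)=x^*+Pv$, and
\begin{equation}\label{explicit}
\gamma=2\log\rho,\qquad L=\Sigma^{-1}-\frac{\Sigma^{-1}cc^T\Sigma^{-1}}{c\cdot\Sigma^{-1}c}.
\end{equation}
Here $\Sigma=\Sigma(\rho)$ is the positive matrix given by (\ref{Xplus}) and (\ref{Sigma}) in terms of two Fourier coefficients of $V_0''(a+2c\cos\theta)$.

\begin{theorem}\label{thm1}
Let $V$ be critical with convex bulk, and let $M>0$. Let $n\to\infty$ with $|t-1|\leq M\frac{\log n}n$, and put $s=\gamma(t-1)\frac n{\log n}$. Define
\begin{align}
\mu_{j\alpha}&=Z\,n^{s-j-\frac12}\ \frac{j!}{\big((\rho-\rho^{-1})^4\,c\cdot Ac\big)^j}\ \prod_{i=1}^{d-1}(1-q_i)q_i^{\alpha_i},\label{mu}\\
Z&=\frac{\rho^{d-1}}{(\rho-\rho^{-1})^2\big(2\pi\det(A\Sigma)\ c\cdot\Sigma^{-1}c\big)^{1/2}}.\nonumber
\end{align}
Then there is a constant $C$ such that, uniformly in $t$,
\begin{equation}\label{main1}
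\Big\|\widehat K_{n,t}-\sum_{0\leq j\leq s}\ \sum_\alpha\frac{\mu_{j\alpha}}{1+\mu_{j\alpha}}\,\psi_{j\alpha}\otimes\psi_{j\alpha}\Big\|_1=\bigO\Big(\frac{(\log n)^C}{n^{1/2}}\Big).
\end{equation}
\end{theorem}

For $d=1$ there is no index $\alpha$, and (\ref{main1}) is the interpolation between consecutive GUE kernels found in \cite{Claeys}. For $d\geq2$, each GUE level $j$ carries a whole gas of trapped fermions with Fermi-Dirac occupation numbers. The inverse temperatures $\beta_i$ are determined by $A$ and $L$ alone.

\begin{corollary}\label{cor}
Let $d\geq2$ in Theorem \ref{thm1}.
\begin{itemize}
\item[(i)] If $s=\frac12+\frac\sigma{\log n}$ with $\sigma$ fixed, then $\widehat K_{n,t}$ converges in trace norm to
\[
\sum_\alpha\frac{\psi_{0\alpha}\otimes\psi_{0\alpha}}{1+e^{\alpha\cdot\beta-\sigma'}},\qquad e^{\sigma'}=Ze^\sigma\prod_i(1-q_i).
\]
\item[(ii)] Uniformly for bounded $s$,
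\[
\mathbb E\,\mathcal N=\frac{(\log n)^{d-1}}{(d-1)!\,\beta_1\cdots\beta_{d-1}}\sum_{j\geq0}\big(s-j-\tfrac12\big)_+^{d-1}+\bigO\big((\log n)^{d-2}\big).
\]
\item[(iii)] For fixed $s>\frac12$, the variance of $\mathcal N$ has exact order $(\log n)^{d-2}$. If $d\geq3$, then $\mathcal N$ is asymptotically normal.
\end{itemize}
\end{corollary}

\begin{remark}
For $d=2$, the transversal factor in (i) is the kernel of the Moshe-Neuberger-Shapiro ensemble \cite{MNS,Johansson}, and $\mathcal N$ converges to a Heine distribution. In \cite{ACC,AC} this law comes from an outpost along a whole curve. Here it comes from a single point.
\end{remark}

The second theorem covers the rest of the transition. It needs no convexity and no information on the shape of the old support, and $t$ may tend to $1$ arbitrarily slowly.

\begin{theorem}\label{thm2}
Let $x^*$ be a nondegenerate singular exterior point. Let $n\to\infty$ and $t\searrow1$ with $n(t-1)/\log n\to\infty$. Put $\Delta=\gamma n(t-1)$ and $\Lambda=|\log(t-1)|$, and let $\Pi_E$ be the orthogonal projection on the span of $\{\psi_{j\alpha}:j\Lambda+\alpha\cdot\beta\leq E\}$. Then
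\begin{equation}\label{main2}
\|\widehat K_{n,t}-\Pi_\Delta\|_1=o(\rank\Pi_\Delta).
\end{equation}
In particular, in mean and in probability,
\begin{equation}\label{mass}
\mathcal N\sim\frac{n^d}{d!}\ \frac{\gamma^d}{\beta_1\cdots\beta_{d-1}}\ \frac{(t-1)^d}{|\log(t-1)|}.
\end{equation}
In the variables $y_0=v_0\sqrt{\Lambda/(2\Delta)}$, $y_i=w_i\sqrt{\beta_i\omega_i/(2\Delta)}$, the empirical distribution of the points in $D$ converges weakly in probability to the law with density proportional to $(1-|y|^2)_+^{d/2}$.
\end{theorem}

\begin{remark}
The new points thus fill a flat ellipsoid of diameter of order $(t-1)^{1/2}$, thinner by a factor of order $|\log(t-1)|^{1/2}$ in the direction $\nu$. By a diagonal argument, (\ref{mass}) also applies if $n\to\infty$ first and $t\searrow1$ afterwards. It then gives the equilibrium mass of the new component.
\end{remark}

\begin{remark}
We do not obtain the double scaling limit for nonconvex bulks. In particular, for $d=1$, Theorem \ref{thm1} allows nonanalytic potentials but does not include all one-cut potentials of \cite{Claeys}. We do not treat degenerate wells.
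\end{remark}

\begin{example}
For $V_0(x)=|x|^2$, the set $S$ is the ball of radius $\sqrt2$. Any $x^*\notin S$ and any $A>0$ can be realized. One finds $\rho+\rho^{-1}=\sqrt2|x^*|$ and $\Sigma=|x^*|(|x^*|^2-2)^{1/2}I$. If $A=a_0I$, then $\omega_i^2=1+4a_0^{-1}|x^*|^{-1}(|x^*|^2-2)^{-1/2}$.
\end{example}

\subsection{Outline for the rest of the paper}

In Section \ref{sec eq} we solve the equilibrium problem for $V_0$ by means of complex ellipses. This is a weighted form of Lempert's stationary discs \cite{Lempert} and of the extremal ellipses for convex bodies \cite{BLMa}. In Section \ref{sec asym} we derive the asymptotics that we need for the reproducing kernel of $V_0$ near one ellipse. We superpose Gaussian wave packets \cite{Hagedorn} along a closed curve, as in the construction of quasimodes \cite{PU}. The use of functions that are both nearly polynomial and nearly reproducing is in the spirit of \cite{HW}. Section \ref{sec local} separates the well from the bulk, an idea that goes back to \cite{Eynard}, and introduces the local model. The theorems are proved in Section \ref{sec proof}. The proof of Theorem \ref{thm2} does not use Sections \ref{sec eq} and \ref{sec asym}.

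Throughout, $x\cdot y=\sum x_iy_i$ is bilinear, and inner products are linear in the first argument. The letters $C$ and $\kappa$ denote large and small positive constants, and $\eps$ stands for $N^{-1/2}(\log N)^C$. The constants may change from line to line.

\section{Equilibrium problem for a convex potential}\label{sec eq}

Write $\langle F\rangle$ for the mean of $F$ over the unit circle and $\Omega=\{|\zeta|>1\}\cup\{\infty\}$. For $c\in\C^d$, let $a(c)\in\R^d$ be the minimizer of $a\mapsto\langle V_0(a+c\zeta+\bar c/\zeta)\rangle$, and put
\[
f_c(\zeta)=a(c)+c\zeta+\bar c/\zeta,\qquad H(c)=\tfrac12\big\langle\nabla V_0(f_c)\cdot(f_c-a(c))\big\rangle.
\]
The minimum is a smooth, even, uniformly convex function of $c$, and $2H(c)$ is its derivative along $rc$ at $r=1$. Hence $H$ increases from $0$ to $\infty$ on every ray, with positive derivative.

Since $\langle\nabla V_0(f_c)\rangle=0$, there is a holomorphic map $p_c:\Omega\to\C^d$ with $p_c(\infty)=0$ and $2\Re p_c=\nabla V_0(f_c)$ on the circle. Its coefficient of $\zeta^{-1}$ is $p_{-1}=\langle\zeta\nabla V_0(f_c)\rangle$. From $\langle\partial_\theta V_0(f_c)\rangle=0$ we get $c\cdot p_{-1}=H(c)$. Define $g_c$ by requiring that $g_c-H(c)\log\zeta$ is holomorphic in $\Omega$ and real at $\infty$, and that $2\Re g_c=V_0(f_c)$ on the circle. All these functions are smooth up to the circle and smooth in $c$. We often omit the index $c$. The function $i\zeta(g'-p\cdot f')$ vanishes at $\infty$ and is imaginary on the circle, so
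\begin{equation}\label{dg}
g'=p\cdot f'.
\end{equation}

\subsection{Jacobi fields}

Fix $c\neq0$. The derivative $J=(X,Y)$ of $(f_c,p_c)$ with respect to $c$ in any direction is called a real Jacobi field. Complex Jacobi fields are complex linear combinations of these. Explicitly,
\[
X=X_1\zeta+X_0+X_{-1}\zeta^{-1},\qquad\langle V_0''(f)X\rangle=0,
\]
with $X_{\pm1}\in\C^d$ arbitrary, and $Y$ is the part of the Fourier series of $V_0''(f)X$ with negative frequencies. The conjugate field $\widetilde J$ has $\widetilde X(\zeta)=\overline{X(1/\bar\zeta)}$.

For real fields, $[J,J']=X\cdot Y'-X'\cdot Y$ is holomorphic in $\Omega$ and imaginary on the circle, so it is an imaginary constant. By bilinearity it is constant for all fields. Put $(F,F')_c=\langle F\cdot V_0''(f)\overline{F'}\rangle$. Evaluation at $\infty$ gives
\begin{equation}\label{herm}
[J,\widetilde J]=(X_1\zeta,X)_c-(X,X_{-1}\zeta^{-1})_c.
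\end{equation}
If $X(\zeta_1)=0$, write $X=(\zeta-\zeta_1)F$ with $F=F_0+F_{-1}\zeta^{-1}$. As $X$ is orthogonal to the constants,
\begin{equation}\label{sign}
[J,\widetilde J]=(\zeta F,X)_c+(X,\zeta_1F)_c=(1-|\zeta_1|^2)(F,F)_c.
\end{equation}
Rotating $c$ gives the real field $J^0=(i\zeta f',i\zeta p')$. From $H=c\cdot p_{-1}$ we get $[J,J^0]=-i\,dH(J)$ for real $J$.

With $M_j=\langle\zeta^jV_0''(f)\rangle$, the columns of
\begin{equation}\label{Xplus}
X_+(\zeta)=(\zeta-M_0^{-1}M_1)(M_0-M_1^*M_0^{-1}M_1)^{-1/2}
\end{equation}
form an orthonormal basis of the fields with $X_{-1}=0$. Let $Y_+$ be the matrix of their second components, and $(X_-,Y_-)$ the conjugate fields. Evaluation at $\infty$ shows that
\begin{equation}\label{sympl}
X_\pm^TY_\pm=Y_\pm^TX_\pm,\qquad X_+^TY_--Y_+^TX_-=I.
\end{equation}
So the field with $X=X_+z+X_-z'$ has $[J,\widetilde J]=|z|^2-|z'|^2$. It is real if $z'=\bar z$. By (\ref{sign}), $X_+/\zeta$ is invertible on $\overline\Omega$, and we define
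\begin{equation}\label{Sigma}
R=Y_+X_+^{-1},\quad B=X_+^{-1}X_-,\quad\sigma=\det(X_+/\zeta)^{1/2},\quad\Sigma=X_+X_+^*-X_-X_-^*.
\end{equation}
By (\ref{sympl}), $R$ and $B$ are symmetric and $Y_-=RX_-+X_+^{-T}$. At infinity $R=\bigO(\zeta^{-2})$ and $B=\bigO(\zeta^{-1})$. Applying (\ref{sign}) with $z=-B(\zeta)z'$ gives $\|B\|<1$ in $\Omega$, so $\Sigma=X_+(I-B\bar B)X_+^*$ is positive there.

On the circle $X_-=\bar X_+$, so $B$ is unitary, and $\Gamma=X_+^{-1}\R^d=\{\xi:\xi=B\bar\xi\}$ gives an orthogonal splitting $\C^d=\Gamma\oplus i\Gamma$. From $Y_++\bar Y_-=V_0''(f)X_+$ we obtain $V_0''(f)=2\Re R+(X_+X_+^*)^{-1}$. Hence, for $y=X_+\xi\in\R^d$,
\begin{equation}\label{circle}
y\cdot V_0''(f)y=2\Re(y\cdot Ry)+|\xi|^2,\qquad d\xi=|\sigma|^{-2}dy.
\end{equation}

\begin{lemma}\label{embed}
The map $\theta\mapsto(f,\Im p)(e^{i\theta})$ is an embedding of the circle in $\R^{2d}$.
\end{lemma}
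\begin{proof}
If $J^0$ vanished at a point, then $[\,\cdot\,,J^0]=0$, contrary to $dH\neq0$. So the map is an immersion. Suppose that $(f_c,p_c)$ and $(f_{c'},p_{c'})$ agree at $\zeta=1$. Then $\zeta(\zeta-1)^{-2}(f_c-f_{c'})\cdot(p_c-p_{c'})$ is holomorphic in $\Omega$, continuous on $\overline\Omega$ and zero at $\infty$. Taking the real part of its mean gives
\[
\big\langle|\zeta-1|^{-2}(f_c-f_{c'})\cdot(\nabla V_0(f_c)-\nabla V_0(f_{c'}))\big\rangle=0.
\]
By convexity $c=c'$. Applied to two rotations of $c$, this proves injectivity.
\end{proof}

\subsection{Foliation by ellipses}

\begin{proposition}\label{foliation}
Let $\tau>0$ and $S_\tau=\{f_c(1):H(c)=\tau\}\subset\R^d$. The map $(c,\rho)\mapsto f_c(\rho)$ is a diffeomorphism from $\{H=\tau\}\times(1,\infty)$ onto $\C^d\setminus S_\tau$. Put $U_\tau^0(f_c(\rho))=2\Re g_c(\rho)$, and $U^0_\tau=V_0$ on $S_\tau$. Then $U^0_\tau$ is continuous, and $U_\tau^0<V_0$ on $\R^d\setminus S_\tau$. Off $S_\tau$ it is smooth in $(\tau,x)$, with
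\begin{equation}\label{dU}
dU^0=2\Re(p\cdot dx)+2\log\rho\,d\tau.
\end{equation}
\end{proposition}
\begin{proof}
A vector in the kernel of the differential gives a real field $J$ with $dH(J)=0$ and a real number $r$ such that the first component of $J_1=J-irJ^0$ vanishes at $\rho$. Since $[J_1,\widetilde J_1]=2ir[J,J^0]=0$, (\ref{sign}) gives $J_1=0$. Thus the map is a local diffeomorphism.

Over the connected set $\C^d\setminus S_\tau$ it is proper, hence a covering. In the variable $x'=\rho c$ it has the form $x'+\bigO(1)$, and the derivative of the remainder is $\bigO(1/|x'|)$. So there is one sheet. No $f_c(\rho)$ equals a point $f_{c'}(1)$ of $S_\tau$. Otherwise the nonreal points $f_{c''}(\rho')$ with $(c'',\rho')$ near $(c',1)$ would have two preimages. This proves the first claim, and continuity of $U_\tau^0$ follows.

For a variation of $c$, the function $\dot g-p\cdot\dot f-\dot H\log\zeta$ is holomorphic in $\Omega$ and imaginary on the circle. With (\ref{dg}) this gives (\ref{dU}).

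Finally, $f_c(\rho)$ is real exactly when $c$ is real. Then $2\Re c\cdot p(\rho)$ is a Poisson average of $c\cdot\nabla V_0(f(e^{i\theta}))$, and by convexity it is less than $c\cdot\nabla V_0(f(\rho))$. So $(V_0-U^0_\tau)(f(\rho))$ increases strictly from $0$.
\end{proof}

For real $c$, the definition of $a(c)$ and the condition $H(c)=1$ are the equations (\ref{MRS}). In that case $g$, $p$, $X_\pm$, $R$, $B$ and $\Sigma$ are real for $\zeta>1$.

\section{Asymptotic analysis of the bulk kernel}\label{sec asym}

In this section $N$ is a large real number, $c$ lies in a compact subset of $\C^d\setminus\{0\}$, and $k=NH(c)$ is an integer. We give $\mathcal P_k$ the norm $\|\cdot\|_0$ of $L^2(\R^d,e^{-NV_0})$. Sums over $Q$ run through an orthonormal basis, and $K^0(x,x')=\sum_QQ(x)\overline{Q(x')}$.

\subsection{The model kernel}

Let $\mathcal F$ be the Bargmann space of entire functions on $\C^d$, with measure $\pi^{-d}e^{-|z|^2}dz$. Put
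\[
G_{\zeta,\xi}(z)=\exp\big(\bar\xi\cdot z-\tfrac12z\cdot\overline{B(\zeta)}z\big),\qquad\HH_\zeta G(\xi)=(G,G_{\zeta,\xi})_{\mathcal F}.
\]
Thus $\HH_\zeta$ maps $e^{\lambda\cdot z}$ to $e^{\lambda\cdot\xi-\lambda\cdot B\lambda/2}$. For $\zeta\in\Omega$ we have $G_{\zeta,\xi}\in\mathcal F$. For $|\zeta|=1$, a unitary change of coordinates makes $B=I$. Then $\HH_\zeta$ is the inverse Segal-Bargmann transform \cite{Folland}, which is unitary from $\mathcal F$ onto $L^2(\Gamma,(2\pi)^{-d/2}e^{-|\xi|^2/2}d\xi)$.

Let $\mathsf e\in\C^d\setminus\{0\}$ be the coordinate of $J^0$, and put $\hat{\mathsf e}=\mathsf e+B\bar{\mathsf e}$, so that $X_+\hat{\mathsf e}=i\zeta f'$. The operators $\W_\vartheta G(z)=e^{\vartheta\bar{\mathsf e}\cdot z-\vartheta^2|\mathsf e|^2/2}G(z-\vartheta\mathsf e)$, $\vartheta\in\R$, form a unitary group. Testing on exponentials gives
\begin{equation}\label{intertwine}
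\HH_\zeta\W_\vartheta G(\xi)=e^{\vartheta\bar{\mathsf e}\cdot\xi-\vartheta^2\bar{\mathsf e}\cdot\hat{\mathsf e}/2}\,\HH_\zeta G(\xi-\vartheta\hat{\mathsf e}).
\end{equation}
For $\zeta,\zeta'\in\Omega$, the model kernel is the Gaussian integral
\[
\G(\zeta,\xi;\zeta',\xi')=\int_\R(\W_\vartheta G_{\zeta',\xi'},G_{\zeta,\xi})_{\mathcal F}\,d\vartheta.
\]
The form of $G_{\zeta,\xi}$ and the group property give
\begin{equation}\label{heat}
\partial_\zeta\G=-\tfrac12\,\partial_\xi\cdot B'(\zeta)\partial_\xi\G,\qquad\hat{\mathsf e}\cdot\partial_\xi\G=(\bar{\mathsf e}\cdot\xi)\,\G.
\end{equation}
For $\zeta'=\zeta$, put $\Xi=(I-B\bar B)^{-1}$. Then $\bar{\mathsf e}\cdot\xi=\hat{\mathsf e}^*\Xi\xi-\hat{\mathsf e}\cdot\bar B\Xi\xi$. Computing $\HH_\zeta G_{\zeta,\xi'}$ and integrating (\ref{intertwine}), we find
\begin{multline}\label{Gdiag}
\G(\zeta,\xi;\zeta,\xi')=\Big(\frac{2\pi\det\Xi}{\hat{\mathsf e}^*\Xi\hat{\mathsf e}}\Big)^{1/2}\\
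\times\exp\Big(\xi'^*\Xi\xi-\tfrac12\xi\cdot\bar B\Xi\xi-\tfrac12\overline{\xi'\cdot\bar B\Xi\xi'}+\frac{(\hat{\mathsf e}^*\Xi\xi-\xi'^*\Xi\hat{\mathsf e})^2}{2\hat{\mathsf e}^*\Xi\hat{\mathsf e}}\Big).
\end{multline}

For $Q\in\mathcal P_k$ we define, with $y=X_+(\zeta)\xi$,
\begin{align*}
\A_Q(\zeta,\xi)&=\sigma\,Q(f+N^{-1/2}y)\exp\big(-Ng-N^{1/2}p\cdot y-\tfrac12y\cdot Ry\big),\\
\widehat\A_Q(\zeta,z)&=\A_Q(\zeta,\xi)\,e^{-\xi\cdot\bar z/2},\qquad\text{where }\xi=z+B(\zeta)\bar z.
\end{align*}
Because $\deg Q\leq k=NH(c)$, both are holomorphic in $\zeta\in\Omega$, including $\infty$.

\begin{proposition}\label{prop kernel}
Uniformly for $|\zeta_0|,|\zeta_1|\geq1+\kappa$ and $|z_0|,|z_1|\leq(\log N)^3$, with $\xi_i=z_i+B(\zeta_i)\bar z_i$,
\[
\sum_Q\widehat\A_Q(\zeta_0,z_0)\overline{\widehat\A_Q(\zeta_1,z_1)}=\frac{N^{\frac{d-1}2}}{(2\pi)^{\frac d2+1}}\left(\frac{\G(\zeta_0,\xi_0;\zeta_1,\xi_1)}{1-(\zeta_0\bar\zeta_1)^{-1}}\,e^{-(\xi_0\cdot\bar z_0+\bar\xi_1\cdot z_1)/2}+\bigO(\eps)\right).
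\]
\end{proposition}

The proof takes the next three subsections. We put $r_0=(\log N)^3$, $r=(\log N)^4$, and
\[
G_i=e^{-\bar\xi_i\cdot z_i/2}G_{\zeta_i,\xi_i},\qquad W_i(z)=\overline{G_i(z)}e^{-|z|^2/2},\qquad s_i(\zeta)=\frac1{1-(\zeta\bar\zeta_i)^{-1}}.
\]
Completing the square gives $|W_i(z)|\leq e^{-\kappa|z-z_i|^2}$.

\subsection{Point evaluations as integrals over $\R^d$}

Let $\|Q\|_0=1$ and $\phi=Qe^{-NV_0/2}$. For $\zeta=e^{i\theta}$ and $x=f+N^{-1/2}y\in\R^d$, put $\Theta=\Im(Ng+N^{1/2}p\cdot y+\frac12y\cdot Ry)$. Taylor's formula and (\ref{circle}) give
\begin{equation}\label{boundary}
\A_Q(\zeta,\xi)e^{-|\xi|^2/4}=\sigma e^{-i\Theta}\phi(x)(1+\bigO(\eps)),\qquad\xi\in\Gamma,\ |\xi|\leq Cr.
\end{equation}
On the circle $z=\xi/2+i\eta$ with $\xi,\eta\in\Gamma$, and $\Re\xi\cdot\bar z=|\xi|^2/2$. Hence
\[
\int_{|z|\leq4r}|\widehat\A_Q(\zeta,z)|^2dz\leq Cr^dN^{d/2}
\]
for $|\zeta|=1$, and by Cauchy's formula also for $\zeta=\zeta_0$. The sub-mean value inequality in $\xi$, on balls of radius $1/r$, yields
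\begin{equation}\label{crude}
|\widehat\A_Q(\zeta_0,z)|\leq N^d\qquad\text{for }|z|\leq3r.
\end{equation}

Let $\chi$ be a smooth cutoff with bounded gradient, equal to $1$ for $|z-z_0|\leq r$ and to $0$ for $|z-z_0|\geq2r$. The function
\[
I_Q(\zeta)=\pi^{-d}\int\chi(z)\widehat\A_Q(\zeta,z)W_0(z)\,dz
\]
is holomorphic in $\Omega$, so $I_Q(\zeta_0)=\langle I_Q\bar s_0\rangle$. We evaluate both sides.

At $\zeta=\zeta_0$, put $z'=z-z_0$, $\xi'=z'+B\bar z'$, and $F(\xi')=\A_Q(\zeta_0,\xi_0+\xi')e^{-\xi'\cdot\bar z_0-\xi_0\cdot\bar z_0/2}$. Then
\[
I_Q(\zeta_0)=\pi^{-d}\int\chi F(\xi')e^{-\xi'\cdot\bar z'}dz',\qquad|F(\xi')|=|\widehat\A_Q(\zeta_0,z)|\,e^{\Re\xi'\cdot\bar z'/2}.
\]
Write $F=F(0)+\sum\xi_l'F_l$ with $F_l(\xi')=\int_0^1\partial_lF(u\xi')du$. By (\ref{crude}) and Cauchy's estimate, $|F_l|\leq CrN^de^{\Re\xi'\cdot\bar z'/2}$ on the support of $\chi$. The operator $\partial_{\bar z_l'}-(B\partial_{z'})_l$ annihilates holomorphic functions of $\xi'$ and maps $e^{-\xi'\cdot\bar z'}$ to $-\xi_l'e^{-\xi'\cdot\bar z'}$. We integrate by parts and use $\Re\xi'\cdot\bar z'\geq\kappa|z'|^2$ and $\int e^{-\xi'\cdot\bar z'}dz'=\pi^d$. This gives
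\begin{equation}\label{reproduce}
I_Q(\zeta_0)=\widehat\A_Q(\zeta_0,z_0)+\bigO(e^{-\kappa r^2}).
\end{equation}

On the circle we integrate first in $\eta$. With $z=\xi/2+i\eta$,
\begin{equation}\label{eta}
(2\pi)^{-d}\int_\Gamma e^{-\xi\cdot\bar z/2-|z|^2/2}\,\overline{G(z)}\,d\eta=(2\pi)^{-d/2}e^{-|\xi|^2/2}\,\overline{\HH_\zeta G(\xi)}.
\end{equation}
For $G=e^{\lambda\cdot z}$ this is an elementary Gaussian integral, and for $G=G_i$ it follows from the reproducing formula in $\mathcal F$. Define wave packets and their superpositions by
\begin{equation}\label{beam}
\Upsilon_i(\theta,x)=\sigma^{-1}e^{i\Theta}e^{-|\xi|^2/4}\,\HH_\zeta G_i(\xi),\qquad b_i(x)=\Big(\frac N{2\pi}\Big)^{d/2}\big\langle s_i\Upsilon_i(\cdot,x)\big\rangle.
\end{equation}
By (\ref{eta}) and the bound on $W_i$,
\begin{equation}\label{packet}
|\Upsilon_i(\theta,x)|\leq Ce^{-\kappa|y-y_i(\theta)|^2},\qquad\text{with }|y_i(\theta)|\leq Cr_0.
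\end{equation}
Removing $\chi$ from the $\eta$-integral costs $\bigO(e^{-\kappa r^2})$. Let $m(x)$ be the measure of the set of $\theta$ with $|x-f(e^{i\theta})|\leq CrN^{-1/2}$. Then (\ref{circle}), (\ref{boundary}), (\ref{reproduce}) and (\ref{eta}) give
\[
\widehat\A_Q(\zeta_0,z_0)=\int_{\R^d}\phi\,\bar b_0\,dx+\bigO\big(\eps N^{d/2}\|m\|_{L^2}\big)+\bigO(e^{-\kappa r^2}).
\]
The set $\{|\cos\theta-\cos\theta'|\leq\delta\}$ has area $\bigO(\delta|\log\delta|)$. Applying this to a coordinate of $f$ of maximal amplitude, we get $\|m\|_{L^2}\leq N^{-(d+1)/4}(\log N)^C$. Therefore
\begin{equation}\label{dual}
\widehat\A_Q(\zeta_0,z_0)=\int_{\R^d}\phi\,\bar b_0\,dx+\bigO\big(\eps N^{\frac{d-1}4}\big),\qquad\|b_0\|_{L^2}\leq N^{\frac{d-1}4}(\log N)^C.
\end{equation}

\subsection{Approximation by weighted polynomials}

We show that $b_0$ is close to an element of $e^{-NV_0/2}\mathcal P_k$. Since $\HH_\zeta G_0$ is a Gaussian, we can write
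\[
e^{y\cdot Ry/2}\,\HH_\zeta G_0(X_+^{-1}y)=e^{\varpi(\zeta,y)}.
\]
Here $\varpi$ is a polynomial of degree at most two in $y/\zeta$, with coefficients holomorphic in $\Omega$ and smooth on $\overline\Omega$. On the circle $|\varpi|\leq C(|y|^2+r_0^2)$.

For each $\delta>0$ there are polynomials $e_l$ of degree at most $l$ such that
\begin{equation}\label{runge}
|e_l(\varpi)-e^\varpi|\leq Ce^{-\kappa l}e^{(\Re\varpi)_++\delta|\varpi|},\qquad|e_l(\varpi)|\leq C(1+|\varpi|)^l,\qquad\varpi\in\C.
\end{equation}
Indeed, on the curve at distance $\delta$ from $[0,1]$, the function $1/(u-1)$ can be approximated at a geometric rate by polynomials in $1/u$. Substituting these in $e^\varpi=\frac1{2\pi i}\oint e^{u\varpi}\frac{du}{u-1}$ gives the first bound. The second follows because the $e_l$ are bounded on the unit disk.

Take $l=\lceil r^2\rceil$, $\delta$ small, $y=N^{1/2}(x-f(\zeta))$, and
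\[
Q_0(x)=\Big(\frac N{2\pi}\Big)^{d/2}\Big\langle s_0\,\sigma^{-1}e^{N(g+p\cdot(x-f))}\,e_l(\varpi(\zeta,y))\Big\rangle.
\]
The coefficient of $x^\alpha$ in the integrand is $\zeta^{k-|\alpha|}$ times a function holomorphic in $\Omega$. Its mean vanishes for $|\alpha|>k$. Hence $Q_0\in\mathcal P_k$.

For real $x$ and $|\zeta|=1$ we have $|e^{N(g+p\cdot(x-f))}|e^{-NV_0(x)/2}=e^{-\mathcal D}$, where by convexity
\[
\mathcal D=\tfrac N2\big(V_0(x)-V_0(f)-\nabla V_0(f)\cdot(x-f)\big)\geq\kappa|y|^2.
\]
For $|y|\geq N^{1/10}$, the second bound in (\ref{runge}) gives $|e_l(\varpi)|e^{-\mathcal D}\leq e^{-\kappa|y|^2}$. For $|y|\leq N^{1/10}$ we have $\mathcal D=\frac14y\cdot V_0''(f)y+\bigO(1)$. There (\ref{packet}) implies $(\Re\varpi)_++\delta|\varpi|-\mathcal D\leq Cr_0^2-\kappa|y|^2$, so replacing $e_l$ by the exponential costs $\bigO(e^{-\kappa r^2-\kappa|y|^2})$. After this replacement, the integrand times $e^{-NV_0/2}$ equals $s_0\Upsilon_0(1+\bigO(N^{-1/2}|y|^3))$. The estimate for $m$ now gives
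\begin{equation}\label{primal}
\|Q_0e^{-NV_0/2}-b_0\|_{L^2}=\bigO\big(\eps N^{\frac{d-1}4}\big).
\end{equation}
By (\ref{dual}) and (\ref{primal}), the element of $\mathcal P_k$ representing the functional $Q\mapsto\widehat\A_Q(\zeta_0,z_0)$ is within $\bigO(\eps N^{(d-1)/4})$ of $Q_0$. The same holds with the index $1$. Consequently
\begin{equation}\label{gram}
\sum_Q\widehat\A_Q(\zeta_0,z_0)\overline{\widehat\A_Q(\zeta_1,z_1)}=\int_{\R^d}b_1\bar b_0\,dx+\bigO\big(\eps N^{\frac{d-1}2}\big).
\end{equation}

\subsection{The inner product}

In the variable $N^{1/2}x$, each $\Upsilon_i(\theta,\cdot)$ is a bounded Gaussian wave packet with uniformly nondegenerate width. Its position and momentum are $N^{1/2}(f,\Im p)(e^{i\theta})+\bigO(r_0)$. The overlap of two such packets has Gaussian decay in the distance between their centers. By Lemma \ref{embed}, only the pairs $\theta'=\theta+N^{-1/2}\vartheta$ with $|\vartheta|\leq r$ contribute to (\ref{gram}), up to $\bigO(e^{-\kappa r^2})$.

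Let $(X^0,Y^0)=(X_+\hat{\mathsf e},\,RX_+\hat{\mathsf e}+X_+^{-T}\bar{\mathsf e})$ be the value of $J^0$ at $e^{i\theta}$. We pass from $\theta$ to $\theta'$ at fixed $x$, with $|y|\leq Cr$. This replaces $y$ by $y-\vartheta X^0+\bigO(\eps)$. By (\ref{dg}), it adds $\vartheta Y^0\cdot y-\frac12\vartheta^2X^0\cdot Y^0+\bigO(\eps)$ to $N(g+p\cdot(x-f))$. Comparison with (\ref{intertwine}) shows that
\[
\Upsilon_1(\theta',x)=\sigma^{-1}e^{i\Theta}e^{-|\xi|^2/4}\,\HH_\zeta\W_\vartheta G_1(\xi)+\bigO(\eps),
\]
with the right-hand side evaluated at $\theta$. Since $\HH_\zeta$ is unitary,
\[
\int_{\R^d}\Upsilon_1(\theta',x)\overline{\Upsilon_0(\theta,x)}\,dx=\Big(\frac{2\pi}N\Big)^{d/2}\big((\W_\vartheta G_1,G_0)_{\mathcal F}+\bigO(\eps)\big).
\]
The main term does not depend on $\theta$, and its integral over $|\vartheta|\geq r$ is $\bigO(e^{-\kappa r^2})$. We integrate in $\vartheta$ and $\theta$ and use $\langle s_1\bar s_0\rangle=s_1(\zeta_0)$. This proves Proposition \ref{prop kernel}.\qed

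\subsection{Identification of the extremal function}

Take $z_0=z_1=0$ and $\zeta_0=\zeta_1=\rho$ in Proposition \ref{prop kernel}. By (\ref{Gdiag}), for $x=f_c(\rho)$ and $\tau=k/N$,
\begin{equation}\label{diag}
K^0(x,x)=\Big(\frac N{2\pi}\Big)^{\frac{d-1}2}\frac{\rho^{d-1}\,e^{NU^0_\tau(x)}\,(1+\bigO(\eps))}{2\pi(1-\rho^{-2})\big(\det\Sigma\ f'^*\Sigma^{-1}f'\big)^{1/2}},
\end{equation}
uniformly outside any neighborhood of $S_\tau$. The factor multiplying $N^{(d-1)/2}e^{NU^0_\tau}$ is bounded there.

For fixed $\tau$, the plurisubharmonic functions $N^{-1}\log K^0(x,x)$ converge to $U_\tau^0$ off the null set $S_\tau$. By the maximum principle they are locally bounded above. So the continuous function $U_\tau^0$ is plurisubharmonic. By the maximum principle on the ellipses, it dominates every plurisubharmonic function of the allowed growth that is at most $V_0$ on $S_\tau$. Hence $U^0=U_1^0$ and $S=S_1$. If $V$ is critical with convex bulk, the same argument gives $U_\tau=U_\tau^0$ for $\tau$ near $1$. Then (\ref{dU}) gives $\gamma=2\log\rho$.

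Let $x=f_c(\rho)$ be real, and write
\begin{equation}\label{taylorU}
U^0_\tau(x+y)=U^0_\tau(x)+2\Re(p\cdot y)+\Re(y\cdot L'y)+y^*Ly+\bigO(|y|^3).
\end{equation}
We evaluate $K^0$ on the diagonal at $x+N^{-1/2}y$ in two ways, by (\ref{diag}) and by Proposition \ref{prop kernel} on the ellipse through $x$. If $c\cdot\Sigma^{-1}y=0$ and $y=X_+\xi$, then $\hat{\mathsf e}^*\Xi\xi=0$, and (\ref{Gdiag}) yields
\begin{equation}\label{hess}
y^*Ly=\xi^*\Xi\xi=y^*\Sigma^{-1}y,\qquad y\cdot L'y=y\cdot Ry-\xi\cdot B\Xi\xi.
\end{equation}
Also $Lc=0$, since $L\geq0$ and $U_\tau^0$ is harmonic on the ellipse, which lies in a line with direction $c$. This proves (\ref{explicit}) and the other claims made after Definition \ref{def convex}.

\section{Construction of the local model near $x^*$}\label{sec local}

From now on $N=n/t$, $k=n-1$ and $\tau_n=k/N$. In this section we only assume Definition \ref{def singular}.

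\subsection{Reduction to a restriction operator}

We give $\mathcal P_k$ the bulk norm $\|Q\|_b^2=\int_{\R^d\setminus D}|Q|^2e^{-NV}$. Let $T:\mathcal P_k\to L^2(\R^d,dv)$ send $Q$ to $Qe^{-NV/2}1_D$, carried isometrically to the variable $v$. The full squared norm is $\|Q\|_b^2+\|TQ\|^2$, so
\begin{equation}\label{KT}
\widehat K_{n,t}=T(1+T^*T)^{-1}T^*=\Psi(TT^*),\qquad\Psi(\mu)=\frac\mu{1+\mu}.
\end{equation}

\begin{lemma}\label{stable}
Let $\mathcal L,\mathcal L'\geq0$ be of trace class, and let $0<\delta<\frac14$.
\begin{itemize}
\item[(a)] $\|\Psi(\mathcal L)-\Psi(\mathcal L')\|_1\leq\|\mathcal L-\mathcal L'\|_1$.
\item[(b)] If $(1-\delta)\mathcal L'\leq\mathcal L\leq(1+\delta)\mathcal L'$, then $\|\Psi(\mathcal L)-\Psi(\mathcal L')\|_1\leq\delta\Tr\Psi(\mathcal L')$.
\item[(c)] If $T_1=(1+\mathcal R)T_2$ with $\|\mathcal R\|\leq\delta$, then $\|\Psi(T_1T_1^*)-\Psi(T_2T_2^*)\|_1\leq C\delta\rank T_2$.
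\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the resolvent identity. In (b), operator monotonicity of $\Psi$ places the difference between $\pm\delta\Psi(\mathcal L')$. In (c), the quadratic forms $(1+T_i^*T_i)^{-1}$ agree up to a factor $1+\bigO(\delta)$. By the first formula in (\ref{KT}), the difference has norm $\bigO(\delta)$. Its rank is at most $2\rank T_2$.
\end{proof}

\begin{lemma}\label{BM}
For $Q\in\mathcal P_k$ and $x\in\C^d$ we have $|Q(x)|^2\leq N^Ce^{NU_{\tau_n}(x)}\|Q\|_b^2$. For $\tau$ near $1$, $x\in\R^d\setminus D$ and $y\in\C^d$ with $|y|\leq1$, we have $U_\tau(x+y)\leq V(x)+C|y|^{1/3}$.
\end{lemma}
\begin{proof}
Recall that $U_\tau\leq\tau\log(1+|x|^2)+C$. Every $x\in\R^d\setminus D$ is a vertex of cubes of all sizes that are disjoint from $D$.

Normalize $Q$ so that $\max_{\R^d\setminus D}|Q|^2e^{-NV}=1$. Then $|Q|^2\leq e^{NU_{\tau_n}}$ by (\ref{defU}), so the maximum is attained in a fixed compact set. On a cube of side $1/N$ at the maximum point, $\max|Q|^2$ is at most $n^{2d}$ times the mean of $|Q|^2$, as one sees by expanding in Legendre polynomials. Hence $\|Q\|_b^2\geq N^{-C}$.

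The second claim is clear for large $|x|$. For bounded $x$, comparison with the Green function of a cube of side $\delta$ gives $U_\tau(x+y)\leq V(x)+C\delta+C(|y|/\delta)^{1/2}$. Take $\delta=|y|^{1/3}$.
\end{proof}

Together with Definition \ref{def singular}, the first estimate gives
\begin{equation}\label{tail}
|TQ(v)|^2\leq N^Ce^{Cn|t-1|-\kappa|v|^2}\|Q\|_b^2.
\end{equation}

\subsection{The transversal Fock space}

For $w,w'\in\C^{d-1}$, put $\ell(w,w')=\sum\ell_iw_i\bar w_i'$ and $\ell(w)=\ell(w,w)$. Let $dm_\ell$ be the probability measure proportional to $e^{-\ell(w)}dw$. The entire functions in $L^2(m_\ell)$ have reproducing kernel $e^{\ell(w,w')}$. Define entire functions $\Phi_\alpha$ by
\begin{equation}\label{Phi}
\Phi_\alpha(w)e^{-\ell(w)/2-|w|^2/2}=\psi_\alpha(w)\prod_i\big(\sqrt\pi(1-q_i)q_i^{\alpha_i}\big)^{1/2},\qquad w\in\R^{d-1}.
\end{equation}

\begin{lemma}\label{fock}
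\begin{itemize}
\item[(a)] The $\Phi_\alpha$ form an orthonormal basis of this Fock space.
\item[(b)] $|\Phi_\alpha(w)|^2\leq C^{1+|\alpha|}e^{\ell(w)-\kappa|w|^2}$.
\item[(c)] Let $r\geq1$, and let $F$ be holomorphic with $|F|\leq e^{\ell/2}$ on $|w|\leq2r$. Put $\lambda_\alpha=\int_{|w|\leq2r}F\bar\Phi_\alpha\,dm_\ell$. Then $\sum|\lambda_\alpha|^2\leq Cr^{2d}$, and $|F-\sum\lambda_\alpha\Phi_\alpha|\leq Ce^{\ell/2-\kappa r^2}$ on $|w|\leq r$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\omega_i\frac{1+q_i^2}{1-q_i^2}=1+\ell_i$ and $\frac{2\omega_iq_i}{1-q_i^2}=\ell_i$. So Mehler's formula reads $\sum_\alpha\Phi_\alpha(w)\overline{\Phi_\alpha(w')}=e^{\ell(w,w')}$. By (\ref{Phi}), the $\Phi_\alpha$ satisfy no linear relation with square summable coefficients. This proves (a).

Next, $\Phi_0$ is a multiple of $\exp(\frac12\sum q_i\ell_iw_i^2)$. For small $\delta>0$, Mehler's formula bounds $\sum\delta^{|\alpha|}|\Phi_\alpha|^2$ by $C\exp\sum(q_i\ell_i+C\delta)|w_i|^2$. This gives (b).

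The first claim in (c) is Bessel's inequality. For the second, write
\[
\sum\lambda_\alpha\Phi_\alpha(w)=\int_{|w'|\leq2r}F(w')e^{\ell(w,w')}dm_\ell(w').
\]
By the mean value property, the ball $|w'-w|\leq r$ contributes $F(w)(1+\bigO(e^{-\kappa r^2}))$. Elsewhere the integrand with respect to $dw'$ is at most $Ce^{\ell(w)/2-\ell(w-w')/2}$.
\end{proof}

\section{Universality of the correlation kernel}\label{sec proof}

\subsection{Proof of Theorem \ref{thm1}}

The potentials $V$ and $V_0$ agree on a neighborhood of $S$. Outside this neighborhood, $V_0-U_{\tau_n}\geq\kappa\log(2+|x|)$, and the same holds for $V$ off $D$. By (\ref{diag}), $\|Q\|_b=(1+\bigO(e^{-\kappa N}))\|Q\|_0$. By Lemma \ref{stable}(b), we may therefore give the domain of $T$ the norm $\|\cdot\|_0$.

We work with the ellipse through $x^*$ with $H(c)=\tau_n$. Thus $c,\rho,f,g,p,\Sigma,L'$ now refer to $\tau_n$, and $\nu$ is the positive multiple of $c$ with $\nu\cdot A\nu=2$. These data differ by $\bigO(\log n/n)$ from those at $\tau=1$. Using this $\nu$ in $P$ changes $v$ by a linear map $I+\bigO(\log n/n)$. That changes the model operator in (\ref{main1}) by $\bigO(\eps)$ in trace norm, so it is harmless.

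Let $E$ be obtained by projecting the columns of $P'$ along $\nu$ onto the hyperplane $c\cdot\Sigma^{-1}y=0$. Then
\[
Pv=u\nu+Ew,\qquad u=v_0+(\text{a real linear function of }w).
\]

\subsubsection*{The kernel in adapted coordinates}

Let $K_*$ be the main term of (\ref{diag}) at $x^*$. Near $\zeta=\rho$ we use the coordinate $b=(\zeta-\rho)/(\rho\zeta-1)$. With $y=Ew$, we put
\[
F_Q(b,w)=K_*^{-1/2}Q\big(f(\zeta)+N^{-1/2}y\big)\exp\big(-N(g(\zeta)-g(\rho))-N^{1/2}p(\zeta)\cdot y-\tfrac12y\cdot L'y\big).
\]
Let $r=(\log N)^2$. For $|b|,|b'|\leq r^{-2}$ and $|w|,|w'|\leq3r$, Proposition \ref{prop kernel} takes the form
\begin{equation}\label{FF}
\sum_QF_Q(b,w)\overline{F_Q(b',w')}=\frac{\G^\flat(b,w;b',w')}{1-b\bar b'}+\bigO(\eps)\,e^{(\ell(w)+\ell(w'))/2}.
\end{equation}
Here we used
\[
\frac{1-\rho^{-2}}{1-(\zeta\bar\zeta')^{-1}}=\frac{(1-b/\rho)(1-\bar b'/\rho)}{1-b\bar b'},
\]
and $\G^\flat$ is $\G$ multiplied by this numerator and by the elementary factors relating $F_Q$ to $\A_Q$. The weight in the error term comes from (\ref{hess}) and the identity $\xi\cdot\bar z=\xi^*\Xi\xi-\xi\cdot\bar B\Xi\xi$ at $b=0$. It changes by a bounded factor for $|b|\leq r^{-2}$. By (\ref{Gdiag}) and (\ref{hess}),
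\[
\G^\flat(0,w;0,w')=e^{\ell(w,w')}(1+\bigO(\eps)).
\]

In the variable $y=X_+\xi$, the second equation in (\ref{heat}) expresses the derivative of $\G$ in the direction $\nu$ as multiplication by a linear function. We use it to eliminate these derivatives from the first equation, and then restrict to $y=Ew$. The result is
\[
\partial_b\G^\flat=\mathcal D_b\G^\flat,
\]
where $\mathcal D_b$ is a differential operator in $w$ with polynomial coefficients, holomorphic in $b$ and bounded uniformly in $N$.

Put $\nabla=\partial_b-\mathcal D_b$ and $F_Q^{(j)}=\frac1{j!}\nabla^jF_Q|_{b=0}$. At $b=0$ we have $\nabla^j(b^i\G^\flat)=j!\,\delta_{ij}\G^\flat$. We apply Cauchy's estimates to the error in (\ref{FF}), with radii $r^{-2}$ in $b$ and $r^{-1}$ in $w$. For bounded $j,j'$ and $|w|,|w'|\leq2r$, this gives
\begin{equation}\label{jets}
\sum_QF_Q^{(j)}(w)\overline{F_Q^{(j')}(w')}=\delta_{jj'}e^{\ell(w,w')}+\bigO(\eps)\,e^{(\ell(w)+\ell(w'))/2}.
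\end{equation}

Fix a large integer $j_0$, and let $\mathcal I=\{(j,\alpha):j<j_0,\ j+|\alpha|\leq r\}$. This set has $(\log N)^{\bigO(1)}$ elements. Define
\[
\lambda_{j\alpha}(Q)=\int_{|w|\leq2r}F_Q^{(j)}\bar\Phi_\alpha\,dm_\ell.
\]
By (\ref{jets}) and Lemma \ref{fock}(a),(b), the Gram matrix of the functionals $\lambda_{j\alpha}$, $(j,\alpha)\in\mathcal I$, is $I+\bigO(\eps)$ in operator norm.

\subsubsection*{Restriction to the well}

Let $v$ be real with $|v|\leq\log N$, and determine $\zeta$ by $f(\zeta)=x^*+N^{-1/2}u\nu$. Since $f'(\rho)=(1-\rho^{-2})c$,
\begin{equation}\label{bu}
b=\frac{\sqrt2\,u\,(1+\bigO(\eps))}{N^{1/2}(\rho-\rho^{-1})^2(c\cdot Ac)^{1/2}}.
\end{equation}
We have $N(\tau_n-1)=n(t-1)-1+\bigO(\eps)$. So (\ref{dU}) gives
\[
e^{N(U_{\tau_n}-V)(x^*+N^{-1/2}Pv)}=n^s\rho^{-2}e^{-|v|^2}(1+\bigO(\eps)).
\]
We combine this with (\ref{taylorU}) at $f(\zeta)$, the value of $K_*$, and $|\det P|=2^{d/2}(\det A)^{-1/2}$. We obtain
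\begin{equation}\label{TQ}
TQ(v)=\big(Zn^{s-1/2}\big)^{1/2}\pi^{-d/4}\,F_Q(b,w)\,e^{-\ell(w)/2-|v|^2/2}\,(1+\bigO(\eps)),
\end{equation}
where the last factor does not depend on $Q$.

Taylor's formula in $b$ gives
\[
F_Q(b,w)=\sum_{j\leq i<j_0}b^i\,\mathcal D_{ij}F_Q^{(j)}(w)+\bigO\big((r^2|b|)^{j_0}\big)e^{\ell(w)/2}\|Q\|_0.
\]
Here the $\mathcal D_{ij}$ are differential operators with polynomial coefficients, and $\mathcal D_{jj}=1$. We replace $F_Q^{(j)}$ by $\sum_\alpha\lambda_{j\alpha}(Q)\Phi_\alpha$, using Lemma \ref{fock}(c) and Cauchy's estimates. We then discard the indices outside $\mathcal I$. By (\ref{Phi}) they contribute $\bigO(e^{-\kappa r})$, because the $\mathcal D_{ij}$ act on Hermite functions by band matrices of polynomial growth. By (\ref{tail}), the region $|v|>\log N$ also contributes $\bigO(e^{-\kappa r})$.

Using (\ref{Phi}), (\ref{bu}) and (\ref{mu}), we arrive at $\|T-T_1\|\leq N^{C-j_0/3}$, with $C$ independent of $j_0$, where
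\[
T_1Q=\sum_{\mathcal I}\lambda_{j\alpha}(Q)\,\mu_{j\alpha}^{1/2}\,(\psi'_{j\alpha}+\delta_{j\alpha}),\qquad\psi_{j\alpha}'(v)=\Big(\frac{2^j}{\sqrt\pi\,j!}\Big)^{1/2}u^je^{-v_0^2/2}\psi_\alpha(w).
\]
The functions $\delta_{j\alpha}$ do not depend on $Q$ and have $L^2$ norm $\bigO(\eps)$. They include the terms with $i>j$. We have $\|T\|\leq N^C$ and $\dim\mathcal P_k\leq n^d$. So for $j_0$ large, Lemma \ref{stable}(a) allows us to replace $T$ by $T_1$.

Expanding $u^j$ gives
\begin{equation}\label{triangular}
\psi_{j\alpha}'=\psi_{j\alpha}+\sum_{i<j}\ \sum_{|\alpha'-\alpha|\leq j-i}\bigO\big((\log N)^C\big)\,\psi_{i\alpha'}.
\end{equation}
All indices on the right lie in $\mathcal I$. This change of basis is the identity plus a matrix whose $j_0$-th power vanishes, so its inverse has norm at most $(\log N)^C$. Hence there is an operator $\mathcal R$ of norm $\bigO(\eps)$ with $\mathcal R\psi_{j\alpha}'=\delta_{j\alpha}$. Moreover $\mu_{j\alpha}/\mu_{i\alpha'}=\bigO(1/N)$ for all terms in the sum (\ref{triangular}). It follows that $T_1=(1+\mathcal R)T_2$, where
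\[
T_2Q=\sum_{\mathcal I}\lambda_{j\alpha}(Q)\mu_{j\alpha}^{1/2}\psi_{j\alpha}'=\sum_{\mathcal I}\lambda_{j\alpha}'(Q)\mu_{j\alpha}^{1/2}\psi_{j\alpha},\qquad\|\lambda_{j\alpha}'-\lambda_{j\alpha}\|=\bigO(\eps).
\]
The Gram matrix of the $\lambda'_{j\alpha}$ is again $I+\bigO(\eps)$. So, as a quadratic form, $T_2T_2^*$ equals $\sum_{\mathcal I}\mu_{j\alpha}\psi_{j\alpha}\otimes\psi_{j\alpha}$ up to a factor $1+\bigO(\eps)$. Lemma \ref{stable}(b),(c) now gives (\ref{main1}) with the sum taken over $\mathcal I$. The sum of the $\mu_{j\alpha}$ with $s<j<j_0$ is $\bigO(n^{-1/2})$. The sum of those with $j\leq s$ outside $\mathcal I$ is $\bigO(e^{-\kappa r})$. This proves Theorem \ref{thm1}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is immediate. The mean and variance of $\mathcal N$ are $\Tr\widehat K_{n,t}$ and $\Tr\widehat K_{n,t}(1-\widehat K_{n,t})$, and both are Lipschitz in trace norm. Counting lattice points in a simplex gives
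\[
\sum_\alpha\frac1{1+e^{\alpha\cdot\beta-x}}=\frac{x_+^{d-1}}{(d-1)!\prod\beta_i}+\bigO\big((1+x_+)^{d-2}\big),\qquad\sum_\alpha\frac{e^{\alpha\cdot\beta-x}}{(1+e^{\alpha\cdot\beta-x})^2}\asymp x^{d-2},
\]
the second for $x\geq1$. We apply this with $x=(s-j-\frac12)\log n+\bigO(1)$. Finally, $\mathcal N$ is distributed as a sum of independent Bernoulli variables, so it is asymptotically normal when its variance diverges.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

In this regime $\log N=o(\Delta)$, $\Lambda\to\infty$, $\Delta/\Lambda\to\infty$ and $\Delta/N\asymp e^{-\Lambda}$. For fixed $x>0$,
\begin{equation}\label{rank}
\rank\Pi_{x\Delta}\sim\frac{(x\Delta)^d}{d!\,\Lambda\,\beta_1\cdots\beta_{d-1}}.
\end{equation}
Let $j_0=\lceil3\Delta/\Lambda\rceil$. We will use repeatedly that $(C\Lambda)^{j_0}=e^{o(\Delta)}$. Fix a small $\delta>0$ and a large $R_0$, and put $r=R_0\Delta^{1/2}$ and $\mathcal B=\{v\in\R^d:|v|\leq r\}$. By (\ref{tail}) and the decay of Hermite functions, the operators $1_{\mathcal B^c}T$ and $1_{\mathcal B^c}\Pi_{3\Delta}$ have norm at most $e^{-2\Delta}$.

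\subsubsection*{Local form of the weight}

Along the curve $\lambda(a)$, the function $p(a)=\partial U/\partial x(\lambda(a))$ is holomorphic. Let $g'=p\cdot\lambda'$ with $g(0)=U(x^*)/2$, and let $L'=\partial^2U/\partial x^2(x^*)$. The substitution $x=\lambda(a)+N^{-1/2}P'w$ gives holomorphic coordinates on the convex slab $\mathcal S=\{|a|<1/\Lambda\}\subset\C^d$, and $a$ is an affine function of $x$. For $Q$ holomorphic on $\mathcal S$, we now put
\[
F_Q(a,w)=Q(x)\exp\big(-Ng(a)-N^{1/2}p(a)\cdot P'w-\tfrac12P'w\cdot L'P'w\big).
\]
If $N(\tau-\tau_n)=o(\Delta)$, Taylor's formula gives
\begin{equation}\label{gauge}
|Q|^2e^{-NU_\tau}=|F_Q|^2e^{-\Delta-\ell(w)+o(\Delta)},\qquad|a|<1/\Lambda,\ |w|\leq3r.
\end{equation}
On $\mathcal B$, where $a=N^{-1/2}v_0=\bigO(e^{-\Lambda/2})$, we have
\begin{equation}\label{TQ2}
TQ(v)=N^{-d/4}|\det P|^{1/2}\,\mathcal M(v)\,F_Q(a,w)\,e^{-\ell(w)/2-|v|^2/2}.
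\end{equation}
Here $\mathcal M(v)=\exp(Nh(N^{-1/2}v))$, with $h$ a fixed smooth real function vanishing to third order at $0$. In particular $\mathcal M=e^{o(\Delta)}$ on $\mathcal B$.

For $G=\sum_{j<j_0}\sum_\alpha\lambda_{j\alpha}a^j\Phi_\alpha(w)$, write $G^\sharp(v)=G(N^{-1/2}v_0,w)e^{-\ell(w)/2-|v|^2/2}$. Then
\begin{equation}\label{norm}
\|G^\sharp\|_{L^2}^2=e^{o(\Delta)}\sum|\lambda_{j\alpha}|^2e^{-j\Lambda-\alpha\cdot\beta}.
\end{equation}
To see this, note that by (\ref{Phi}) it suffices to treat a single $\alpha$. The upper bound follows from $\int v_0^{2j}e^{-v_0^2}dv_0\leq C\Delta^j$. For the lower bound, integrate only over $|v_0|\leq\Delta^{1/2}/\Lambda$. Then use that the coefficients of a polynomial of degree less than $j_0$ are at most $C^{j_0}$ times its norm in $L^2[-1,1]$. Note also that $G^\sharp$ lies in the range of $\Pi_E$ if only indices with $j\Lambda+\alpha\cdot\beta\leq E$ occur.

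\subsubsection*{Upper bound}

Let $\|Q\|_b=1$. By Lemma \ref{BM} and (\ref{gauge}), the coefficient of $a^j$ in $F_Q$ is at most $\Lambda^je^{\Delta/2+\ell(w)/2+o(\Delta)}$ for $|w|\leq3r$. On $\mathcal B$, the terms with $j\geq j_0$ therefore contribute $e^{-\Delta+o(\Delta)}$ to $TQ$. We expand the other coefficients by Lemma \ref{fock}(c), which gives $\sum|\lambda_{j\alpha}|^2\leq e^{\Delta+o(\Delta)}$. By (\ref{norm}), we can discard the indices with $j\Lambda+\alpha\cdot\beta>(1+\delta)\Delta$. Thus
\begin{equation}\label{upper}
\|TQ-1_{\mathcal B}\mathcal M\varphi\|\leq e^{-\delta\Delta/3}\qquad\text{for some }\varphi\in\operatorname{ran}\Pi_{(1+\delta)\Delta}.
\end{equation}

Next we replace $\mathcal M$ by a polynomial. The function $h_N(x)=\log\mathcal M(rx)$ has $C^2$ norm $\bigO(\Delta e^{-\Lambda/2})$ on $|x|\leq2$. Choose $m\to\infty$ with $\Delta e^{-\Lambda/2}=o(m)$ and $m=o(\Delta/\Lambda)$. The entire function
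\[
\Big(\frac m\pi\Big)^{d/2}\int_{y\in\R^d,\,|y|\leq2}\exp\big(h_N(y)+\nabla h_N(y)\cdot(x-y)-m(x-y)\cdot(x-y)\big)\,dy
\]
equals $(1+o(1))e^{h_N(x)}$ on the real unit ball, and is at most $e^{Cm}$ on the complex ball of radius $2$. Its Taylor polynomial of degree $\bigO(m)$ approximates it within $e^{-m}$ on the unit ball. We obtain a polynomial $\mathcal M_1$ of degree $o(\Delta/\Lambda)$ with $\mathcal M_1/\mathcal M\to1$ uniformly on $\mathcal B$.

The function $\mathcal M_1\varphi$ lies in the range of $\Pi^+=\Pi_{(1+2\delta)\Delta}$. In particular, its relative mass outside $\mathcal B$ is negligible. So (\ref{upper}) implies
\[
\|(1-\Pi^+)TQ\|\leq o(1)\|TQ\|+2e^{-\delta\Delta/3}\|Q\|_b.
\]
We square this and sum over a basis that is orthonormal for $\|Q\|_b^2+\|TQ\|^2$. Since $n^d=e^{o(\Delta)}$, we get
\begin{equation}\label{traceup}
\Tr(1-\Pi^+)\widehat K_{n,t}\leq o(1)\Tr\widehat K_{n,t}+o(1).
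\end{equation}

\subsubsection*{Lower bound}

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}. If $\phi$ is plurisubharmonic on a pseudoconvex open set in $\C^d$ and $\eta$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial u=\eta$ has a solution with
\[
\int|u|^2e^{-\phi}(1+|x|^2)^{-2}\leq\int|\eta|^2e^{-\phi}.
\]
The minimal solution depends linearly on $\eta$. Let $\tau=(k-j_0-4)/N$, for which (\ref{gauge}) holds.

Take $G=\sum\lambda_{j\alpha}a^j\Phi_\alpha$, summed over $j\Lambda+\alpha\cdot\beta\leq(1-\delta)\Delta$, with $\sum|\lambda_{j\alpha}|^2=1$. On $\mathcal S$ we have $|G|\leq Ce^{\ell/2}$. If $R_0$ is large, Lemma \ref{fock}(b) gives $|G|\leq e^{\ell/2-2\Delta}$ for $|w|\geq r$. Let $Q_0$ be the holomorphic function on $\mathcal S$ with $F_{Q_0}=e^{\Delta/2}G$. Let $\chi_1(w)$ be a cutoff falling from $1$ to $0$ in $2r<|w|<3r$, and $\chi_2(a)$ one falling from $1$ to $0$ in $1/(2\Lambda)<|a|<1/\Lambda$.

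First we solve $\bar\partial u_1=Q_0\bar\partial\chi_1$ on $\mathcal S$, with $\phi=NU_\tau$. By (\ref{gauge}),
\[
\int_{\mathcal S}|u_1|^2e^{-NU_\tau}(1+|x|^2)^{-2}\leq e^{-4\Delta+o(\Delta)}.
\]
The function $Q_1=\chi_1Q_0-u_1$ is holomorphic on $\mathcal S$. Next we solve $\bar\partial u_2=a^{-j_0}Q_1\bar\partial\chi_2$ on $\C^d$, with $\phi=NU_\tau+2\log(1+|x|^2)$. This gives
\[
\int_{\C^d}|u_2|^2e^{-NU_\tau}(1+|x|^2)^{-4}\leq e^{o(\Delta)}.
\]
Then $Q=\chi_2Q_1-a^{j_0}u_2$ is entire, depends linearly on $G$, and satisfies
\[
\int_{\C^d}|Q|^2e^{-NU_\tau}(1+|x|^2)^{-j_0-4}\leq e^{o(\Delta)}.
\]
By the choice of $\tau$ and Liouville's theorem, $Q\in\mathcal P_k$. We apply the sub-mean value inequality on balls of radius $N^{-3}$, using Lemma \ref{BM} on a large compact set and the growth of $V$ outside it. This gives $\|Q\|_b\leq e^{o(\Delta)}$.

Near the image of $\mathcal B$, both $u_1$ and $u_2$ are holomorphic, and $|a|^{j_0}\leq e^{-3\Delta/2+o(\Delta)}$. The sub-mean value inequality and (\ref{gauge}) give
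\[
|F_Q-e^{\Delta/2}G|\leq e^{\ell/2-\Delta+o(\Delta)}\qquad\text{on }\mathcal B.
\]
By (\ref{TQ2}) and (\ref{norm}), $\|TQ\|\geq e^{\delta\Delta/2-o(\Delta)}$. Hence $T$ has at least $\rank\Pi_{(1-\delta)\Delta}$ singular values larger than $e^{\delta\Delta/3}$. By (\ref{KT}),
\begin{equation}\label{tracelow}
\Tr\widehat K_{n,t}\geq\rank\Pi_{(1-\delta)\Delta}-o(1).
\end{equation}

\subsubsection*{Conclusion}

Write $K=\widehat K_{n,t}$ and $\mathfrak n=\rank\Pi_\Delta$. Since $0\leq K\leq1$, (\ref{traceup}) gives $\Tr K=\bigO(\mathfrak n)$ and $\Tr(1-\Pi^+)K=o(\mathfrak n)$. By the Cauchy-Schwarz inequality,
\[
\|K-\Pi^+K\Pi^+\|_1\leq2\big(\Tr K\,\Tr(1-\Pi^+)K\big)^{1/2}=o(\mathfrak n).
\]
By (\ref{tracelow}) and (\ref{rank}),
\[
\|\Pi^+-\Pi^+K\Pi^+\|_1=\rank\Pi^+-\Tr\Pi^+K\leq(C\delta+o(1))\,\mathfrak n.
\]
The same bound holds for $\|\Pi^+-\Pi_\Delta\|_1$. Letting $\delta\to0$ proves (\ref{main2}).

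The variance of a bounded linear statistic is $\bigO(\mathfrak n)$, so it remains to compute means, and we may do so with $\Pi_\Delta$. Formula (\ref{mass}) then follows from (\ref{rank}). For large $j$, the measure $h_j(u)^2du$ is asymptotically the law of $\sqrt{2j}\cos\theta$ with $\theta$ uniform. The vectors $(j\Lambda,\alpha_1\beta_1,\dots,\alpha_{d-1}\beta_{d-1})/\Delta$ equidistribute in the standard simplex. So the limit law of $y$ is the projection to $\R^d$ of the uniform law on the unit ball of $\R^{2d}$. Its density is proportional to $(1-|y|^2)_+^{d/2}$. This proves Theorem \ref{thm2}.\qed

\end{document}
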